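\documentclass[12pt]{elsarticle}
\usepackage{amsmath,bm,slashed}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cT}{{\cal T}}
\begin{document}
\begin{frontmatter}
\title{Form factor relations in $\Lambda_b$ and $\Lambda_c$ baryon decays
that survive finite mass corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The twelve form factors of a $\Lambda_Q$ transition are rearranged into
twelve amplitudes whose suppression by the heavy quark masses follows from
QCD, without a model of the baryon. For heavy-to-light transitions at low
recoil we obtain two relations that receive no correction of order $1/m_Q$
or $\alpha_s/m_Q$, with the chromomagnetic interaction and the light quark
mass included. For $\Lambda_b\to\Lambda_c$ we obtain a relation that holds
at every recoil through third order in the inverse masses. Apart from
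radiative terms of order $\alpha_s^2$ and $\alpha_s/m^2$, it cannot be broken
before order $1/(m_b^2m_c^2)$. The relations connect the tensor form factors
to the vector and axial ones and contain no unknown hadronic parameter.
\end{abstract}
\end{frontmatter}

\noindent
{\it PACS:} 12.39.Hg, 12.38.Bx, 13.30.Ce, 14.20.Lq, 14.20.Mr

\bigskip

Weak transitions of $\Lambda_b$ and $\Lambda_c$ baryons have served for
thirty-five years as a testing ground of the Heavy Quark Effective Theory
(HQET). For infinite quark masses all form factors reduce to one function in
a heavy-to-heavy transition \cite{IW} and to two functions in a
heavy-to-light transition \cite{MRR}. At the physical masses they have been
computed in quark models \cite{IKLR,CCQM} and in lattice QCD
\cite{DLM,Mc,DM,FM}. The lattice results for the $b\to s$ tensor current
still carry a normalization uncertainty of $5.3\%$ \cite{DM,FM}.

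Ivanov, K\"orner, Lyubovitskij and Rusetsky \cite{IKLR} evaluated the six
vector and axial form factors at finite masses in the Relativistic
Three-Quark Model (RTQM). They found corrections to the rate of about $10\%$
for $\Lambda_b\to\Lambda_c$ and about $50\%$ for $\Lambda_c\to\Lambda$. It is
therefore important to know which symmetry relations are protected against
such corrections.

For $\Lambda_b\to\Lambda_c$ the model-independent analysis has reached the
orders $1/m$ \cite{GGW}, $\alpha_s/m$ \cite{CG,N1} and $1/m^2$ \cite{FN}.
It has been extended to all currents, at order $1/m_c^2$ in \cite{BLRS} and,
with a conjectured truncation, at full second order in \cite{BPR}. For
heavy-to-light transitions the tree-level $1/m_Q$ terms were parametrized for
$\Lambda_c\to\Lambda$ in \cite{R} and for $\Lambda_b\to\Lambda(1520)$ in
\cite{Bor}. The latter analysis includes the tensor current, but has no
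chromomagnetic contribution and leaves out the terms of order $\alpha_s/m_b$.

In this letter we derive relations that remain valid one order beyond these
analyses: two for heavy-to-light transitions through order $\alpha_s/m_Q$,
and one for $\Lambda_b\to\Lambda_c$ through order $1/m^3$. Their lower-order
forms are implicit in the known parametrizations, and the absence of pure
$1/m_c^n$ corrections follows from \cite{MRR}. What is new, to our knowledge,
is the selection rule that singles them out, the cancellation of the
$\alpha_s/m_Q$ terms in the first case, and the cancellation of all terms
$1/(m_bm_c^n)$ and $1/(m_b^nm_c)$ in the second. The results are relations
among form factors and do not by themselves give decay rates.

The letter is organized in the following way. After stating the relations we
decompose the matrix elements exactly and count the powers of $1/m$ in each
amplitude. We then add the radiative corrections. At the end we turn to the
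RTQM and to a numerical comparison with lattice QCD.

We begin with the definitions. Let $\Lambda_Q$ have mass $M$, velocity $v$
and spinor $u$, and let the final $\frac12^+$ baryon $B$ have $M'$, $v'$ and
$u'$. We put $w=v\cdot v'$ and $\bar uu=1$. As in \cite{BLRS,BPR},
\begin{align}
\langle\bar qQ\rangle&=h_S\,\bar u'u,\qquad
\langle\bar q\gamma_5Q\rangle=h_P\,\bar u'\gamma_5u,\nonumber\\
\langle\bar q\gamma_\mu Q\rangle&=\bar u'(f_1\gamma_\mu+f_2v_\mu+f_3v'_\mu)u,
\nonumber\\
\langle\bar q\gamma_\mu\gamma_5Q\rangle&=
\bar u'(g_1\gamma_\mu+g_2v_\mu+g_3v'_\mu)\gamma_5u,\label{ff}\\
\langle\bar q\sigma_{\mu\nu}Q\rangle&=\bar u'\bigl[h_1\sigma_{\mu\nu}
+ih_2(v_\mu\gamma_\nu-v_\nu\gamma_\mu)
+ih_3(v'_\mu\gamma_\nu-v'_\nu\gamma_\mu)\nonumber\\
&\qquad+ih_4(v_\mu v'_\nu-v_\nu v'_\mu)\bigr]u.\nonumber
\end{align}
The $f_i$ and $g_i$ are the $G_i^V$ and $G_i^A$ of \cite{IKLR}. The currents
and the masses $\bar m$ are renormalized in the $\overline{\rm MS}$ scheme at
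a common scale $\mu$. The Ward identities eliminate two of the form factors,
\begin{equation}\label{ward}
\begin{split}
(\bar m_Q-\bar m_q)h_S&=(M-M')f_1+(M-wM')f_2+(wM-M')f_3,\\
(\bar m_Q+\bar m_q)h_P&=(M+M')g_1-(M-wM')g_2-(wM-M')g_3 .
\end{split}
\end{equation}
We shall need the combinations
\begin{equation}\label{comb}
\begin{aligned}
\cS_+&=h_S,&\cS_-&=h_P,\\
\cV_+&=f_1+f_2+wf_3,&\cV_-&=g_1-g_2-wg_3,\\
\cA_+&=g_1-\tfrac{w-1}{3}g_3,&\cA_-&=f_1+\tfrac{w+1}{3}f_3,\\
\cT_+&=h_1-\tfrac{2(w-1)}{3}h_3,\quad&
\cT_-&=h_1-h_2-\tfrac{2w-1}{3}h_3-\tfrac{w+1}{3}h_4 .
\end{aligned}
\end{equation}

The expansion parameter is $\delta_Q=\Lambda/2m_Q$, where $\Lambda$ stands
for any soft scale. If $q$ is light, this includes $m_q$ and the energy of
$B$, so that the expansion applies at low recoil. The coupling $\alpha_s$ is
always taken at the heavy scale, and $\kappa=\alpha_s/3\pi$. Soft
interactions are kept to all orders. We denote by $C_S$, $C_V$, $C_A$, $C_T$
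the leading-power matching coefficients of the heavy-light currents with
$\Gamma=1$, $\slashed v$, $\gamma_\perp$, $\gamma_\perp\slashed v$, which are
known to three loops \cite{Bek}. At $\mu=m_Q$ they begin with
$C_S=1+2\kappa$, $C_V=1-2\kappa$ and $C_A=C_T=1-4\kappa$.

Our result for heavy-to-light transitions is
\begin{equation}\label{A}
\frac{\cS_\pm}{C_S}-\frac{\cV_\pm}{C_V}
+3\left(\frac{\cT_\pm}{C_T}-\frac{\cA_\pm}{C_A}\right)
=O(\delta_Q^2,\ \alpha_s^2\delta_Q).
\end{equation}
Our result for $\Lambda_b\to\Lambda_c$ is, with $z=1-4\kappa$,
\begin{equation}\label{B}
\begin{split}
&6h_1+3(w-1)(h_2-h_3)+(w^2-1)h_4\\
&\quad=2(2-w)f_1+(w+1)(f_2+f_3-zh_S)\\
&\qquad+2(2+w)g_1+(w-1)(g_2-g_3+zh_P)
+O(\delta_b^2\delta_c^2,\ \alpha_s\delta^2,\ \alpha_s^2),
\end{split}
\end{equation}
where $\delta^2$ is any of $\delta_c^2$, $\delta_b\delta_c$, $\delta_b^2$.

The first step of the derivation is kinematical and exact. We work in the
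$\Lambda_Q$ rest frame, with $v'$ along the third axis, and use the Dirac
representation. With $c_w=\sqrt{(w+1)/2}$ and $s_w=\sqrt{(w-1)/2}$, the boost
from $v$ to $v'$ is $L=c_w+s_w\gamma^0\gamma^3$. We write the spinors and the
quark fields as
\begin{equation}\label{comp}
u=\binom{\xi}{0},\quad u'=L\binom{\xi'}{0},\quad
Q=\binom{\phi_+}{\sigma_3\phi_-},\quad q=L\binom{\chi_+}{\sigma_3\chi_-}.
\end{equation}
Because of the factors $\sigma_3$, the fields $\phi_\pm$ and $\chi_\pm$
transform like $\xi$ and $\xi'$ under rotations about the third axis and
under the reflection $x^2\to-x^2$. The rotations leave six products of two
Pauli or unit matrices invariant. The reflection excludes three of them,
namely $1\otimes\sigma_3$, $\sigma_3\otimes1$ and
$\sigma_1\otimes\sigma_2-\sigma_2\otimes\sigma_1$. Hence, for every
$2\times2$ matrix $N$ and $r,r'=\pm$,
\begin{equation}\label{X}
\langle B|\chi_{r'}^\dagger N\phi_r|\Lambda_Q\rangle=
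\sum_{k=0}^3X^k_{r'r}(w)\;\xi'^\dagger\sigma_kN\sigma_k\xi,
\qquad\sigma_0=1,\quad X^1_{r'r}=X^2_{r'r}.
\end{equation}
These twelve amplitudes are equivalent to the twelve form factors (\ref{ff}).

The combinations (\ref{comb}) are averages over the spin of $\Lambda_Q$. Let
$|u\rangle$ be the $\Lambda_Q$ state with spinor $u$, and let
$\Sigma_i={\rm diag}(\sigma_i,\sigma_i)$, $\Omega_+=1$, $\Omega_-=\gamma_5$.
Then, with a sum over $i=1,2,3$,
\begin{equation}\label{av}
\begin{split}
\cS_\pm\,\bar u'\Omega_\pm u&=\langle B|\bar q\Omega_\pm Q|u\rangle,\\
\cV_\pm\,\bar u'\Omega_\pm u&=\langle B|\bar q\Omega_\pm\gamma^0Q|u\rangle,\\
\cA_\pm\,\bar u'\Omega_\pm u&=\tfrac13
\langle B|\bar q\Omega_\pm\Sigma_i\gamma^0Q|\Sigma_iu\rangle,\\
\cT_\pm\,\bar u'\Omega_\pm u&=\tfrac13
\langle B|\bar q\Omega_\pm\Sigma_iQ|\Sigma_iu\rangle .
\end{split}
\end{equation}
To see this, insert the spinors (\ref{comp}) into (\ref{ff}). Each component
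takes the form $\langle\bar q\Gamma Q\rangle=F[\Gamma]\,\bar u'\Gamma u$,
where, for $j=1,2$,
\begin{align*}
F[\gamma^0]&=f_1+f_2+wf_3,&F[\gamma^0\gamma_5]&=g_1-g_2-wg_3,\\
F[\gamma^3]&=f_1+(w+1)f_3,&F[\gamma^3\gamma_5]&=g_1-(w-1)g_3,\\
F[\gamma^j]&=f_1,&F[\gamma^j\gamma_5]&=g_1,\\
F[\sigma^{12}]&=h_1,&F[\sigma^{03}]&=h_1-h_2+h_3-(w+1)h_4,\\
F[\sigma^{3j}]&=h_1-(w-1)h_3,&F[\sigma^{0j}]&=h_1-h_2-wh_3 .
\end{align*}
The average over the three spatial directions gives (\ref{comb}).

Now consider $R_\pm=\cS_\pm-\cV_\pm+3(\cT_\pm-\cA_\pm)$. With $\Sigma_0=1$,
Eq.~(\ref{av}) gives
\[
R_\pm\,\bar u'\Omega_\pm u=\sum_{l=0}^3
\langle B|\bar q\Omega_\pm\Sigma_l(1-\gamma^0)Q|\Sigma_lu\rangle .
\]
The factor $1-\gamma^0$ keeps only $\phi_-$. The identity
$\sum_l\sigma_l(\sigma_3\sigma_k)\sigma_l=4\delta_{k3}$ keeps only $k=3$. We
also have
\[
\bar q=\bigl(c_w\chi_+^\dagger+s_w\chi_-^\dagger,\;
-(s_w\chi_+^\dagger+c_w\chi_-^\dagger)\sigma_3\bigr),
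\]
together with $\bar u'u=c_w\xi'^\dagger\xi$ and
$\bar u'\gamma_5u=-s_w\xi'^\dagger\sigma_3\xi$. It follows that
\begin{equation}\label{R}
R_+=-8\Bigl(X^3_{--}+\frac{s_w}{c_w}X^3_{+-}\Bigr),\qquad
R_-=-8\Bigl(X^3_{--}+\frac{c_w}{s_w}X^3_{+-}\Bigr),
\end{equation}
and therefore
\begin{equation}\label{RR}
(w+1)R_+-(w-1)R_-=-16X^3_{--}.
\end{equation}
By (\ref{comb}), the left-hand side of (\ref{RR}) is the difference of the
two sides of (\ref{B}) at $z=1$.

Next we count the powers of $1/m_Q$, at first without hard gluon corrections.
In this approximation the heavy quark expansion is generated to all orders by
the Dirac equation in the soft gluon field \cite{MRR2}. We create $\Lambda_Q$
by the operator $(\phi_+^\dagger\xi)\Phi^\dagger$, where $\Phi$ is a light
diquark field with $J^P=0^+$, and we remove the phase $e^{-im_Qt}$. Let
$\pi^\mu=iD^\mu$. In a fixed gluon field the heavy quark reaches the current
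with upper component $G_+\xi$ and lower component $G_-\xi$, where
\begin{equation}\label{G}
G_+=\Bigl[\pi^0-\bm\sigma\!\cdot\!\bm\pi\,\frac1{2m_Q+\pi^0}\,
\bm\sigma\!\cdot\!\bm\pi\Bigr]^{-1},\qquad
G_-=\frac1{2m_Q+\pi^0}\,\bm\sigma\!\cdot\!\bm\pi\;G_+
\end{equation}
are understood as series in $1/m_Q$. Write
$G_+=a_0+\bm\sigma\cdot\bm a$ and $G_-=b_0+\bm\sigma\cdot\bm b$. The static
propagator $1/\pi^0$ contains no Pauli matrix, so that
\begin{equation}\label{rule}
\bm a=O(\delta_Q),\qquad\bm b=O(\delta_Q),\qquad
b_0=\frac1{2m_Q+\pi^0}\,\bm\pi\cdot\bm a=O(\delta_Q^2).
\end{equation}
The last equation is the selection rule. The pseudoscalar $b_0$ requires both
a lower component and a spin-dependent interaction.

The light quark propagators and the average over gluon fields carry no heavy
quark spin index and are of order one. The same is true of the overlap of the
source with $\Lambda_Q$. A spin structure that is absent from the correlation
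function through a given order, at all times, is absent from its ground state
contribution through that order. The estimates (\ref{rule}) therefore pass to
the matrix elements. The field $\phi_+$ is represented by $G_+\xi$, and
$\phi_-$ by
\[
\sigma_3G_-\xi=(b_3-ib_2\sigma_1+ib_1\sigma_2+b_0\sigma_3)\xi .
\]
Comparison with (\ref{X}) gives $X^k_{r'r}=O(\delta_Q^{n(k,r)})$, where
$n(0,+)=0$, $n(3,-)=2$, and $n(k,r)=1$ in all other cases.

If $B=\Lambda_c$, the same argument applies to the charm quark line in its
own rest frame. In each gluon field the two lines are separate factors, and
their orders multiply:
\begin{equation}\label{orders}
X^k_{r'r}=O\bigl(\delta_q^{\,n(k,r')}\,\delta_Q^{\,n(k,r)}\bigr).
\end{equation}
These orders are collected in Table I. With (\ref{R}) and (\ref{RR}) they
establish (\ref{A}) and (\ref{B}) at $\alpha_s=0$.

As a check, the second-order expressions in Eq.~(3.8) of \cite{BPR}, taken at
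$\alpha_s=0$, give $R_\pm=0$ for arbitrary values of their unknown functions.
For a light final quark Table I allows ten amplitudes through first order. The
count of four functions in \cite{R} is recovered if the four chromomagnetic
amplitudes $X^{1,3}_{r'+}$ are dropped and (\ref{ward}) is used. We drop none
of them. At $w=1$ the relation $R_+=0$ says that the lower components enter
the scalar, axial and tensor charges in fixed proportions, as is familiar
from the bag model of the nucleon \cite{JJ}.

We now include the radiative corrections in the heavy-to-light case. We use
$d=4-2\epsilon$ dimensions and an anticommuting $\gamma_5$. A factor
$\gamma_5$ next to $\bar q$ then only reverses the sign of $m_q$, so it is
enough to treat $\Omega_+=1$. Since $\Sigma_i\gamma^0=-\gamma_5\gamma^i$, the
four currents in (\ref{av}) have $\Gamma=1$, $\slashed v$, $\gamma^i$,
$\gamma^i\slashed v$, the last two with $\bar q$ replaced by
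$-\bar q\gamma_5$. Following \cite{BG,CGM}, where these currents were studied
for meson decay constants, we define $\tau$ and $\eta$ by
$\slashed v\Gamma=\tau\Gamma\slashed v$ and
$\gamma^\alpha\Gamma\gamma_\alpha=2\tau\eta\Gamma$. In the order $S,V,A,T$,
\begin{equation}\label{eta}
\tau=(1,1,-1,-1),\qquad
\eta=\Bigl(\frac d2,\;1-\frac d2,\;\frac d2-1,\;2-\frac d2\Bigr).
\end{equation}

Through first order the expansion of a current is
\begin{equation}\label{exp}
\frac{\bar q\Gamma Q}{C_\Gamma}=\bar q\Gamma Q_v
+i\!\int\! d^dx\,T\{\bar q\Gamma Q_v(0),{\cal L}_1(x)\}
+\frac{O^R_\Gamma+O^L_\Gamma}{2m_Q}.
\end{equation}
Here ${\cal L}_1$ is the sum of the kinetic and chromomagnetic terms of the
Lagrangian. The local operator $O^R_\Gamma$ has a derivative on the static
field $Q_v$, while $O^L_\Gamma$ has a derivative on $\bar q$ or a factor
$m_q$. We use bare HQET operators and omit their overall renormalization
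factor, which is independent of $\Gamma$.

Since $\slashed vQ_v=Q_v$, the first two terms on the right of (\ref{exp})
are the same for $\Gamma$ and $\Gamma\slashed v$. They cancel in
$\cS/C_S-\cV/C_V$ and in $\cT/C_T-\cA/C_A$, whatever their matrix elements
are. Both differences are finite. We may therefore take the spin average in
$d$ dimensions and replace the weight 3 in (\ref{A}) by
$\omega=(d-1)/(d-3)$.

The local operators are needed only between static states, where $Q_v$ simply
passes on the spinor $u$. The spin average thus reduces to Dirac algebra.
Because $\Sigma_iu=\gamma^i\gamma_5u$, it replaces a Dirac string $N^i$ in
$\cA$ or $\cT$ by $-\gamma_5N^i\gamma^i\gamma_5/(d-1)$. For any vector $e$
orthogonal to $v$ one finds, acting on $u$,
\begin{equation}\label{lam}
\Gamma\to1,\qquad\Gamma\slashed e\to\lambda\,\slashed e,\qquad
\slashed e\gamma^i\to-\slashed e,\qquad
\lambda=\Bigl(1,\,-1,\,\frac1\omega,\,-\frac1\omega\Bigr).
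\end{equation}
An operator that occurs in the four averaged currents with coefficients
$y_\Gamma$ enters (\ref{A}) with the coefficient
$\Delta[y]=y_S-y_V+\omega(y_T-y_A)$. From (\ref{eta}) we have
$\eta_S-\eta_V=d-1$, $\eta_T-\eta_A=3-d$ and
$\eta_S+\eta_V=\eta_A+\eta_T=1$. Therefore, in any dimension,
\begin{equation}\label{kill}
\Delta[1]=\Delta[\eta]=\Delta[\eta^2]=\Delta[\lambda]=\Delta[\lambda\eta]=0 .
\end{equation}

The operator $O^R_\Gamma$ is fixed to all orders by reparametrization
invariance \cite{LM,N2}. Let $C_\pm$ be the matching coefficients of those
components of a covariant current that have $\tau=\pm1$. Then Eq.~(2.17) of
\cite{CGM}, combined with $v\cdot DQ_v=0$, reads
\[
C_\Gamma O^R_\Gamma=\bar q\bigl[C_{-\tau}\,\Gamma\,i\slashed D
+(C_+-C_-)\,i\slashed D\,\Gamma\bigr]Q_v .
\]
For the scalar current $C_-$ drops out, for the vector current
$C_-/C_+=C_A/C_V\equiv\rho$, and for the tensor current $C_+=C_-$ in four
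dimensions \cite{Bek}. After the average (\ref{lam}) only
$\bar q\,i\slashed DQ_v$ is left, with
$y=(1,\;1-2\rho,\;1-(1-\omega^{-1})/\rho,\;-\omega^{-1})$. Hence
\begin{equation}\label{DR}
\Delta[y]=2(\rho-1)+(\omega-1)(\rho^{-1}-1)
=\frac{2(1-\rho)^2}{\rho}+O(\epsilon\alpha_s).
\end{equation}
This is of order $\alpha_s^2$. Terms of order $\epsilon\alpha_s$, including
those in the ratios of bare coefficients, survive only when multiplied by a
pole of the bare operator. That costs a further power of $\alpha_s$.

The operator $O^L_\Gamma$ starts at one loop. It is given by the vertex
diagram with heavy quark momentum $m_Qv$ and on-shell light quark momentum
$p$. We expand the integrand in $p$ and $m_q$, which makes all HQET loops
scaleless. In Feynman gauge, using
$\bar u_q\gamma^\alpha(\slashed p+m_q)=2p^\alpha\bar u_q$, the linear term is
proportional to
\begin{equation}\label{loop}
\int\frac{d^dk}{(k^2)^2(k^2+2m_Qv\cdot k)}
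\Bigl[p^\alpha-\frac{k\cdot p}{k^2}\,\gamma^\alpha\slashed k\Bigr]\,
\Gamma\,\bigl(2m_Qv_\alpha+\slashed k\gamma_\alpha\bigr).
\end{equation}
The part with $2m_Qv_\alpha$ has no Dirac matrix to the right of $\Gamma$ and
cancels between $\Gamma$ and $\Gamma\slashed v$. In the other part the
integration turns $k^\mu$ into a multiple of $v^\mu$, and $k^\mu k^\nu
k^\beta$ into a combination of $v^\mu v^\nu v^\beta$ and the symmetrized
$g^{\mu\nu}v^\beta$. Only four structures arise, with coefficients that do
not depend on $\Gamma$. Between the on-shell spinors they are
\begin{equation}\label{four}
\begin{split}
\Gamma\slashed v\slashed p&=(v\cdot p)\,\Gamma-\Gamma\slashed p_\perp,\\
(v\cdot p)\,\gamma^\alpha\slashed v\Gamma\slashed v\gamma_\alpha
&=2\eta\,(v\cdot p)\,\Gamma,\\
(v\cdot p)\,\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha
&=4\eta^2(v\cdot p)\,\Gamma,\\
\gamma^\alpha(\slashed p\Gamma\slashed v+\slashed v\Gamma\slashed p)
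\gamma_\alpha&=2\eta\,(\Gamma\slashed v\slashed p+\tau m_q\Gamma),
\end{split}
\end{equation}
where $p_\perp=p-(v\cdot p)v$. The last line is the sum of
\begin{align*}
\gamma^\alpha\slashed p\Gamma\slashed v\gamma_\alpha
&=2\Gamma\slashed v\slashed p-2(1-\eta)\tau m_q\Gamma,\\
\gamma^\alpha\slashed v\Gamma\slashed p\gamma_\alpha
&=2\tau m_q\Gamma-2(1-\eta)\Gamma\slashed v\slashed p .
\end{align*}
The product $\tau m_q$ is the same for all four currents, because the two
with $\tau=-1$ carry the $\gamma_5$ that reverses $m_q$. After the average
(\ref{lam}), every coefficient in (\ref{four}) is thus a linear combination
of $1$, $\eta$, $\eta^2$, $\lambda$ and $\lambda\eta$. By (\ref{kill}) the
one-loop contribution of $O^L_\Gamma$ vanishes. For $m_q=0$ this can be
checked against the explicit coefficients in Eq.~(2.22) of \cite{CGM}.

Together with (\ref{DR}) this completes the derivation of (\ref{A}). The
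argument did not use the spin or parity of $B$. Written for the matrix
elements on the right of (\ref{av}), Eq.~(\ref{A}) holds for any final state
of soft hadrons. It also holds for the antitriplet baryons $\Xi_b$ and
$\Xi_c$ in the initial state.

We turn to the radiative corrections in the heavy-to-heavy case. At leading
power the matrix element is the Isgur--Wise function times the on-shell quark
amplitude, from which a $\Gamma$-independent infrared factor has been removed.
The one-loop vertex has the numerator
$(2p_c^\alpha+\gamma^\alpha\slashed k)\Gamma(2p_{b\alpha}+\slashed
k\gamma_\alpha)$. It is therefore a sum of terms $N'\Gamma N$, where $N$ and
$N'$ are independent of $\Gamma$ and contain at most two Dirac matrices each.
The infrared pole multiplies $\Gamma$ itself. The ultraviolet pole is
\[
\frac\kappa{4\epsilon}\,\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta
\gamma_\alpha=\frac\kappa\epsilon\,(\nu-2+\epsilon)^2\,\Gamma ,
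\]
where $\nu=0,1,2$ is the number of Lorentz indices of the current. After
subtraction it leaves the finite term $2\kappa(\nu-2)\Gamma$. In four
dimensions, and for these values of $\nu$,
\begin{equation}\label{evan}
2\kappa(\nu-2)\,\Gamma=4\kappa\,\delta_{\nu0}\,\Gamma
-\frac\kappa2\,\gamma^\alpha\gamma^\beta\Gamma\gamma_\beta\gamma_\alpha .
\end{equation}
Multiplying the scalar and pseudoscalar currents by $z=1-4\kappa$ removes the
first term on the right. We define the $X^k_{r'r}$ with these rescaled
currents. The renormalized amplitude is then a four-dimensional sum of terms
$N'\Gamma N$ of the kind described.

The contribution of such a term to $X^3_{r'-}$ is proportional to
${\rm Tr}[\gamma_5N(1+\slashed v)]$. This trace vanishes, since $\gamma_5$ is
accompanied by at most three Dirac matrices. The same holds for $X^3_{-r}$ on
the charm side. Of the four amplitudes $X^3_{r'r}$, only $X^3_{++}$ is
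therefore generated at order $\alpha_s$, for any $w$ and any mass ratio.

At order $\alpha_s\delta$ we use three known facts.
(i) Between $\Lambda_Q$ states a single kinetic insertion only rescales the
Isgur--Wise function, and a single chromomagnetic insertion vanishes
\cite{GGW,FN}.
(ii) The local corrections are obtained from the leading term by
$v\to v+iD/m_b$ and $b_v\to(1+i\slashed D/2m_b)b_v$, and similarly for the
charm quark \cite{LM,N1}.
(iii) In the matrix element each $iD^\mu$ becomes a $\Gamma$-independent
vector in the plane of $v$ and $v'$ \cite{GGW}.

The local corrections are thus those of an on-shell amplitude whose quarks
are boosted along the third axis, by rapidities of order $\delta_b$ and
$\delta_c$. Such a boost mixes $\phi_+$ with $\phi_-$, or $\chi_+$ with
$\chi_-$, and does not change $k$. Both quarks must be boosted to turn
$X^3_{++}$ into $X^3_{--}$. Hence $X^3_{--}$ has no term of order $\alpha_s$
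or $\alpha_s\delta$, and (\ref{B}) follows from (\ref{RR}) and
(\ref{orders}).

Let us see how the RTQM fits into this scheme. With the baryon currents of
\cite{IKLR} the trace over the two spectator quarks is a Lorentz scalar. The
second term of the $\Lambda$ current does not contribute, because the trace
of $\gamma_5$ with two quark propagators vanishes. The two-loop diagram then
has the form
\begin{equation}\label{model}
\int d^4k\,{\cal D}(k)\;\bar u'(m_q+M'+\slashed k)\,\Gamma\,
(m_Q+M+\slashed k)\,u ,
\end{equation}
with a scalar function ${\cal D}$ of $k$, $v$ and $v'$. The spinor
$(m_Q+M+\slashed k)u$ has the upper component $(m_Q+M+k^0)\xi$ and the lower
component $\bm\sigma\cdot\bm k\,\xi$. Thus $\bm a=0$ and $b_0=0$ exactly, and
likewise on the other line. Only the $X^0_{r'r}$ and $X^1_{--}$ remain. In
the model, $R_\pm=0$ therefore holds for all quark masses and all vertex
functions. The model also sets to zero five amplitudes that QCD allows in
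$\Lambda_c\to\Lambda$ at order $1/m_c$.

There is a consequence for the six form factors of \cite{IKLR} as well. The
integral (\ref{model}) is a combination of $\Gamma$,
$\gamma^\alpha\Gamma\gamma_\alpha$, $\slashed v\Gamma$, $\Gamma\slashed v'$
and $\slashed v\Gamma\slashed v'$. The first two do not contribute to
$(f_2,f_3,g_2,g_3)$. The other three contribute $(2,0,2,0)$, $(0,2,0,-2)$ and
$(2,2,-2,2)$. Hence the model obeys exactly
\begin{equation}\label{six}
f_2-g_2=f_3+g_3 .
\end{equation}
The second-order expressions for $\Lambda_b\to\Lambda_c$ \cite{FN,BPR} share
this property at $\alpha_s=0$. Table II shows that the
$\Lambda_c\to\Lambda$ results of \cite{IKLR} satisfy (\ref{six}) within
rounding. The $\Lambda_b\to\Lambda_c$ results do so once the sign of $G_3^A$
is reversed. The printed sign appears to be a misprint, since first-order
HQET also requires $g_3>0$ \cite{GGW}.

As a numerical application of (\ref{A}) we consider $\Lambda_b\to\Lambda$ at
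$w=1$. In terms of the helicity form factors of \cite{DM}, and with
$\beta=2M'/(M-M')$, one has at this point
\begin{equation}\label{hel}
\begin{aligned}
\cV_+&=f_0,&\cV_-&=g_0+\beta(g_0-g_\perp),\\
\cA_+&=g_\perp,&3\cA_-&=2f_\perp+f_++\beta(f_+-f_0),\\
\cT_+&=\tilde h_\perp,\qquad&
3\cT_-&=h_++2h_\perp+2\beta(h_\perp-\tilde h_\perp).
\end{aligned}
\end{equation}
We take the form factors from the nominal fit in Tables III and IV of
\cite{DM}. We choose $\mu=m_b=4.8$ GeV, $\bar m_b(\mu)=4.08$ GeV,
$\bar m_s(\mu)=0.076$ GeV and $\alpha_s^{(4)}(\mu)=0.2163$. With
$x=\alpha_s^{(4)}/\pi$ and a massless charm quark in the loops, Eqs.~(5.6)
and (5.7) of \cite{Bek} give
\begin{align*}
C_T/C_A&=1-3.36x^2-38.5x^3,\\
C_T/C_V&=1-\tfrac23x-9.73x^2-113.8x^3,\\
C_T/C_S&=1-2x-19.01x^2-195.9x^3 .
\end{align*}
Solving (\ref{A}) for $\cT_\pm$ order by order in $x$, we find
\begin{equation}\label{series}
\begin{split}
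\cT_+&=0.881+0.036+0.003-0.000=0.920,\\
\cT_-&=1.430+0.077+0.016+0.007=1.530 .
\end{split}
\end{equation}
The large higher-order coefficients mostly cancel. Evolution to the lattice
scale $\mu=4.2$ GeV multiplies both values by $1.009$. As Table III shows,
the results exceed the lattice values by $5\%$ and $3\%$. This is compatible
with the normalization uncertainty of the lattice tensor current, which is
still too large for a test of the $1/m_b$ terms.

The first relation can be written as a prediction for a ratio,
\begin{equation}\label{ratio}
\tilde h_\perp(q^2_{\rm max})/g_\perp(q^2_{\rm max})=1.01
\qquad(\mu=4.2\ {\rm GeV}).
\end{equation}
It hardly depends on the lattice input, since a change of $f_0/g_\perp$ by
$10\%$ moves it by less than $0.003$. The neglected amplitude $X^3_{--}$
enters $\cT_+$ with a factor $8/3$. Taking it to be of size
$(M-m_b)^2/4m_b^2$ suggests an error of about $2\%$. This is a dimensional
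estimate and not a bound. The direct lattice value of the ratio is $0.96$,
with an uncertainty of $5.3\%$ from the normalization alone.

To summarize, one component of the heavy quark field in a $\Lambda_Q$ baryon
is suppressed by two powers of the quark mass. This gives the two
heavy-to-light relations (\ref{A}), which are free of $1/m_Q$ and
$\alpha_s/m_Q$ corrections. Applied to both quarks in
$\Lambda_b\to\Lambda_c$, it gives the relation (\ref{B}), whose tree-level
power corrections begin no earlier than $1/(m_b^2m_c^2)$. For $\Lambda_c$
decays the remaining $1/m_c^2$ terms in (\ref{A}) may be sizable. For
$\Lambda_b$ and $\Xi_b$ decays the relations can be imposed in form factor
fits, and they offer a way to normalize the lattice tensor current by the
vector and axial currents.

\newpage
\begin{center}
{\bf TABLE I}

Suppression of the amplitudes $X^k_{r'r}$ without hard gluon corrections.\\
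For a light final quark put $\delta_q=1$.

\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$r'r$ & $++$ & $-+$ & $+-$ & $--$\\
\hline
$X^0$ & $1$ & $\delta_q$ & $\delta_Q$ & $\delta_q\delta_Q$\\
$X^1=X^2$ & $\delta_q\delta_Q$ & $\delta_q\delta_Q$ & $\delta_q\delta_Q$
& $\delta_q\delta_Q$\\
$X^3$ & $\delta_q\delta_Q$ & $\delta_q^2\delta_Q$ & $\delta_q\delta_Q^2$
& $\delta_q^2\delta_Q^2$\\
\hline
\end{tabular}

\vspace{1cm}
{\bf TABLE II}

The two sides of Eq.~(\ref{six}) for the finite mass results of \cite{IKLR}.\\
The values in parentheses have the sign of $G_3^A$ reversed.

\medskip
\begin{tabular}{|c|c|c|c|}
\hline
Transition & $q^2$ & $f_2-g_2$ & $f_3+g_3$\\
\hline
$\Lambda_c\to\Lambda$ & $q^2_{\rm max}$ & $0.04$ & $0.05$\\
 & $0$ & $0.02$ & $0.02$\\
\hline
$\Lambda_b\to\Lambda_c$ & $q^2_{\rm max}$ & $0.01$ & $-0.143\ (0.009)$\\
 & $0$ & $0.00$ & $-0.069\ (0.003)$\\
\hline
\end{tabular}

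\vspace{1cm}
{\bf TABLE III}

Central values for $\Lambda_b\to\Lambda$ at zero recoil, with input from
\cite{DM}.\\
$\cS$ is given at $\mu=4.8$ GeV and $\cT$ at $\mu=4.2$ GeV.

\medskip
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $\cS$ & $\cV$ & $\cA$ & $\cT$ from Eq.~(\ref{A}) & $\cT$ from the lattice\\
\hline
$+$ & $1.108$ & $0.985$ & $0.922$ & $0.928$ & $0.881$\\
$-$ & $2.207$ & $1.580$ & $1.639$ & $1.544$ & $1.498$\\
\hline
\end{tabular}
\end{center}
\end{document}
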